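# Reliability roots are dense in the whole complex plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Colbourn asked in 1992 whether the roots of all-terminal reliability polynomials are bounded. Royle and Sokal asked whether they might instead be dense in $\mathbb C$. The largest modulus previously exhibited was about $1.1135$. We prove that the roots are dense in $\mathbb C$, even for simple graphs of treewidth at most three, and also for simple graphs of any prescribed minimum connectivity. We construct simple $n$-vertex graphs with roots of modulus $\Omega(n^{1/6})$ and show that polynomial growth also occurs in bounded degree. Finally, we show that approximating the reliability polynomial is #P-hard at every non-real algebraic number.

## 1. Introduction

Graphs may have parallel edges unless they are called simple. If each edge of a connected graph $G=(V,E)$ fails independently with probability $p$, then $G$ stays connected with probability
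$$R(G;p)=\sum_{F\subseteq E:\ (V,F)\text{ connected}}(1-p)^{|F|}p^{|E|-|F|}.$$
The complex zeros of this polynomial are the *reliability roots* of $G$.

### Previous results

- Brown and Colbourn [3] proved that the closure of the set of reliability roots contains the closed unit disc. They conjectured that no root lies outside this disc, and asked whether any bounded region contains all the roots.
- Wagner [11] proved the conjecture for series-parallel graphs, that is, for treewidth at most two.
- Royle and Sokal [8] disproved it in general, finding roots of modulus about $1.04$. They asked whether the roots are unbounded, and whether they are dense in $\mathbb C$ [8, end of §4].
- Brown and Mol [4] found roots of modulus about $1.1135$, to our knowledge the largest exhibited so far. They also proved the upper bound $|p|\le n-1$ for graphs with $n\ge2$ vertices.
- Bencs, Piombi and Regts [2] showed that the closure of the roots contains a neighbourhood of each point of the unit circle that is not a root of unity of order at most four. They showed that the roots are either bounded or dense in $\mathbb C$. They also proved that approximating $R(G;p)$ is #P-hard for algebraic $p\notin[0,1)$ with $|p|<1$.
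- Buys [6] proved that the roots of simple graphs are dense in the unit disc. He asked whether the roots of simple graphs and of multigraphs have the same closure.

Both [2] and [6] record the boundedness question as open.

### New results

**Theorem 1.** Let $g,k\ge3$. The reliability roots of each of the following classes are dense in $\mathbb C$:

(a) connected simple bipartite graphs of treewidth at most $3$ and girth at least $g$;

(b) simple $k$-connected graphs.

This answers the questions of Brown and Colbourn, Royle and Sokal, and Buys stated above. By Wagner's theorem, treewidth $3$ cannot be lowered.

**Theorem 2.** There are constants $c,\gamma,\Delta>0$ such that, for every $n\ge2$:

(a) some connected simple $n$-vertex graph of treewidth at most $3$ has a reliability root of modulus at least $cn^{1/6}$;

(b) some connected simple $n$-vertex graph of treewidth at most $3$ and maximum degree at most $\Delta$ has a reliability root of modulus at least $cn^{\gamma}$.

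Together with the upper bound in [4], this shows that the largest modulus of a root of an $n$-vertex graph is $n^{\Theta(1)}$.

**Theorem 3.** Fix any non-real algebraic number $p$. Given a graph $G$, it is #P-hard to approximate $|R(G;p)|$ within a factor $e^{1/4}$. It is also #P-hard to approximate $\arg R(G;p)$ within $1/4$. In both problems any output is allowed when $R(G;p)=0$.

### Method and credit

Our argument resembles one in Brown and Mol's paper on subtree polynomials [5]. There, branches attached at a common vertex contribute a product, and roots can occur only where that product fails to dominate the other terms. Repeating branches drives roots towards the set where the terms balance. A two-parameter family then makes this set sweep out a region [5, Theorem 3.4]. The general principle goes back to Beraha, Kahane and Weiss [1].

For reliability, gluing at one vertex creates no new roots, and series-parallel gluing stays within Wagner's theorem. We therefore glue many long branches at *three* vertices. The third vertex is an apex, and its effect is to turn the reliability polynomial into the Potts partition function at $q=-1$.

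The graphs below the apex are generalized theta graphs, which Sokal [10] used for chromatic roots. Section 5 also uses hierarchical lattices, as in [7], and the application of Montel's theorem to cube roots of unity, as in [2].

## 2. Weighted graphs and cones

Give each edge $e$ a weight $y_e$, and write $v^F=\prod_{e\in F}(y_e-1)$. Let $\kappa(F)$ be the number of components of $(V,F)$. Define
$$Z_G(q)=\sum_{F\subseteq E}q^{\kappa(F)}v^F,\qquad C_G=\sum_{F:\ \kappa(F)=1}v^F.$$
Thus $C_G$ is the coefficient of $q$ in $Z_G(q)$. When all weights equal $y$, we write $Z_G(q;y)$ and $C_G(y)$. Then
$$R(G;p)=p^{|E|}\,C_G(1/p). \tag{1}$$
So density of the reliability roots is equivalent to density of the zeros of the polynomials $C_G(y)$. Large roots correspond to small nonzero $y$.

Let $H$ have two terminals $a\ne b$, and let $\kappa_0(F)$ count the components containing neither terminal. Put
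$$A_H(q)=\sum_{F\text{ not joining }a,b}q^{\kappa_0(F)}v^F,\qquad B_H(q)=\sum_{F}q^{\kappa_0(F)}v^F.$$
Write $H/ab$ for $H$ with its terminals identified, keeping any loops. The definitions give
$$Z_H=q(q-1)A_H+qB_H,\qquad Z_{H/ab}=qB_H,\qquad C_H=B_H(0)-A_H(0). \tag{2}$$
The *effective weight of $H$ at $q$* is $B_H(q)/A_H(q)$. The effective weight at $q=0$ is denoted $Y_H$.

We use three standard rules (see [8, 10]).

**Parallel composition.** If two-terminal graphs are glued along their terminals, then $A$ and $B$ are both multiplicative. Hence effective weights multiply. A single edge of weight $y$ has $A=1$ and $B=y$.

**Substitution.** Suppose $A_H(q)\ne0$. Replacing an edge by $H$ has the same effect on $Z$, $A$ and $B$ as giving that edge the weight $B_H(q)/A_H(q)$ and multiplying by $A_H(q)$. The same holds for $C$, with $q=0$. To see this, sort the edge subsets of $H$ according to whether they join its terminals.

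**Paths.** A path of $L$ edges of weight $y$, with its ends as terminals, has $Z=q(q+y-1)^L$. Therefore
$$B-A=(y-1)^L,\qquad qA=(q+y-1)^L-(y-1)^L. \tag{3}$$
At $q=0$ this gives
$$A=L(y-1)^{L-1},\qquad Y=1+\frac{y-1}{L}. \tag{4}$$
More generally, $1/(1-Y)$ is additive under series composition. Indeed, two edges in series have $A(0)=(y_1-1)+(y_2-1)$ and $B-A=(y_1-1)(y_2-1)$.

The *cone* $\widehat H$ is obtained from a weighted graph $H$ by adding an apex and joining it to every vertex of $H$ by an edge of weight $0$. These edges are the *spokes*. If $H$ has terminals, then $\widehat H$ has the same terminals.

The next lemma is a weighted relative of the familiar formula for the chromatic polynomial of a cone.

**Lemma 4.** We have $C_{\widehat H}=Z_H(-1)$. If $H$ has two terminals, then
$$A_{\widehat H}(0)=-2A_H(-1),\qquad B_{\widehat H}(0)=-B_H(-1).$$
In particular, $Y_{\widehat H}$ is half the effective weight of $H$ at $q=-1$.

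*Proof.* Fix $F\subseteq E(H)$. A set of spokes extends $F$ to a connected spanning subgraph exactly when it contains a spoke to each component of $F$. For one component, the sum of $(-1)^{|S|}$ over the nonempty sets $S$ of its spokes is $-1$. Hence
$$C_{\widehat H}=\sum_F(-1)^{\kappa(F)}v^F=Z_H(-1).$$
The same argument applies after identifying the terminals. With (2), it gives
$$B_{\widehat H}(0)=C_{\widehat H/ab}=Z_{H/ab}(-1)=-B_H(-1).$$
Finally, $A_{\widehat H}(0)=B_{\widehat H}(0)-C_{\widehat H}$, and $C_{\widehat H}=2A_H(-1)-B_H(-1)$ by (2). ∎

## 3. Density in treewidth three

For $L,N\ge2$, let $\Theta_{L,N}$ be the parallel composition of $N$ paths of length $L$.

**Lemma 5.** Fix an integer $k\ge1$. The closure of the set of zeros of the polynomials $y\mapsto Z_{\Theta_{L,N}}(-k;y)$ contains the unit disc. None of these polynomials vanishes identically.

*Proof.* Each polynomial has leading coefficient $-k$. Put
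$$t=\frac{1-y}{k+1-y},\qquad d=-\frac{(y-1-k)^L}{k}.$$
By (3), a path of length $L$ has
$$A(-k)=d\,(1-t^L),\qquad B(-k)=d\,\bigl(1-(k+1)t^L\bigr). \tag{5}$$
Parallel composition and (2) give
$$Z_{\Theta_{L,N}}(-k;y)=k\,d^N\Bigl[(k+1)(1-t^L)^N-\bigl(1-(k+1)t^L\bigr)^N\Bigr].$$
Let $\omega=(k+1)^{1/N}>1$. The bracket vanishes when $1-(k+1)t^L=\omega(1-t^L)$, that is, when
$$t^L=-\varepsilon_N,\qquad\text{where }\ \varepsilon_N=\frac{\omega-1}{k+1-\omega}. \tag{6}$$
As $N\to\infty$, we have $\varepsilon_N\sim\log(k+1)/(kN)$.

Fix $0<\rho<1$, take $N=\lceil\rho^{-L}\rceil$, and let $L\to\infty$. The solutions of (6) are $L$ equally spaced points on a circle whose radius tends to $\rho$. So they accumulate at every point of the circle $|t|=\rho$.

Since $\rho$ was arbitrary, the solutions are dense in $|t|<1$. The Möbius map $t\mapsto y$ takes this disc onto the half-plane $\operatorname{Re}y<1+k/2$, which contains the unit disc. ∎

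**Proof of Theorem 1(a).** Let $G_{L,N,M}$ consist of $\Theta_{L,N}$ and an apex joined to each of its vertices by $M$ parallel edges. Deleting the apex leaves a series-parallel graph, so the treewidth is at most $3$.

A bundle of $M$ edges of weight $y$ has $A=1$ and effective weight $y^M$. By Lemma 4,
$$C_{G_{L,N,M}}(y)\longrightarrow Z_{\Theta_{L,N}}(-1;y)\qquad(M\to\infty),$$
locally uniformly in $|y|<1$. By Hurwitz's theorem and Lemma 5, the zeros of the polynomials $C_{G_{L,N,M}}$ are dense in $|y|<1$.

For $|y|>1$ we use the graphs of Brown and Colbourn. Let $O_{m,M}$ be the cycle of length $m\ge3$ with each edge replaced by $M$ parallel edges. It has treewidth $2$, and
$$C_{O_{m,M}}(y)=(y^M-1)^{m-1}(y^M+m-1). \tag{7}$$
For $\rho>1$, take $m=1+\lceil\rho^M\rceil$ and let $M\to\infty$. The zeros then accumulate at every point of $|y|=\rho$.

The two families together have zeros dense in $\mathbb C$. Now fix an even integer $s\ge g$, and replace every edge of every graph in these families by a path of length $s$. The resulting graphs are simple and bipartite, with girth at least $g$ and treewidth at most $3$. By (4), each zero $y$ yields a zero $1+s(y-1)$ of the subdivided graph. This affine map preserves density, and (1) finishes the proof. ∎

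For a concrete example, take $k=1$, $L=10$ and $N=710$. Then (6) has a solution $t\approx\frac12e^{i\pi/10}$, and $p=(1-t)/(1-2t)$. For large $M$, the $6393$-vertex graph $G_{10,710,M}$ therefore has a reliability root of modulus about $1.75$.

## 4. Density for highly connected simple graphs

**Proof of Theorem 1(b).** We treat the two sides of the unit circle separately.

**The region $|p|>1$, that is, $|y|<1$.** Fix $\Theta=\Theta_{L,N}$, with vertex set $V$. Add $k$ vertices $h_1,\dots,h_k$, called hubs. For each $u\in V$, add $M\ge k$ auxiliary vertices, each with neighbourhood
$$Q_u=\{u,h_1,\dots,h_k\}.$$
Call the resulting simple graph $G_M$.

This graph is $k$-connected. After deleting fewer than $k$ vertices, some hub survives, and it is adjacent to every surviving auxiliary vertex. Every other surviving vertex still has an auxiliary neighbour.

For a positive integer $q$, the polynomial $Z_G(q;y)$ is the sum, over all maps $V(G)\to\{1,\dots,q\}$, of $y^{\#\text{monochromatic edges}}$. This is the Fortuin–Kasteleyn identity, obtained by writing each edge factor as $1+(y-1)\mathbf 1[\text{ends agree}]$ and expanding.

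Group the colourings of $V\cup\{h_1,\dots,h_k\}$ by their partition $\pi$ into colour classes, and sum over the colours of the auxiliary vertices. This gives
$$Z_{G_M}(q;y)=\sum_\pi (q)_{|\pi|}\,y^{e(\pi)}\prod_{u\in V}\Bigl(q+\sum_{P\in\pi}\bigl(y^{|P\cap Q_u|}-1\bigr)\Bigr)^M.$$
Here $(q)_j=q(q-1)\cdots(q-j+1)$, and $e(\pi)$ counts the edges of $\Theta$ that lie inside blocks. Both sides are polynomials in $q$, so we may compare coefficients of $q$:
$$\frac{C_{G_M}(y)}{\bigl((k+1)(y-1)\bigr)^{M|V|}}=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\;y^{e(\pi)}\prod_{u\in V}f_{u,\pi}(y)^M, \tag{8}$$
where
$$f_{u,\pi}(y)=\frac1{k+1}\sum_{P\in\pi}\ \sum_{0\le i<|P\cap Q_u|}y^i.$$

The function $f_{u,\pi}$ is an average of $k+1$ powers of $y$. It equals $1$ if the vertices of $Q_u$ lie in distinct blocks. Otherwise one of the powers is $y$ itself, and
$$|f_{u,\pi}(y)|\le\frac{k+|y|}{k+1}<1.$$
As $M\to\infty$, the only terms of (8) that survive are therefore those in which every hub is a singleton block.

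Such a partition is determined by a partition $\pi'$ of $V$. If $|\pi'|=j$, its coefficient is
$$(-1)^{j+k-1}(j+k-1)!=(-1)^{k-1}(k-1)!\,(-k)_j.$$
Since $Z_\Theta(q;y)=\sum_{\pi'}(q)_{|\pi'|}y^{e(\pi')}$, the expression (8) converges locally uniformly in $|y|<1$ to
$$(-1)^{k-1}(k-1)!\,Z_\Theta(-k;y).$$
Lemma 5 and Hurwitz's theorem give density in this region.

**The region $|p|<1$.** By (7), the reliability roots of the graphs $O=O_{m,M}$ with $M\ge k$ are dense in the unit disc. Fix such an $O$. For $n\ge2M$, form $O^{(n)}$ by replacing each vertex with a clique $K_n$ and attaching its $2M$ incident edges at distinct vertices of that clique.

The graph $O^{(n)}$ is simple. It is also $k$-connected: deleting fewer than $k$ vertices leaves each clique nonempty and leaves an edge between any two consecutive cliques. By Hurwitz's theorem, it suffices to show that $R(O^{(n)};p)\to R(O;p)$ uniformly on $|p|\le\rho$, for each $\rho<1$.

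Let $\pi$ be a partition of the $2M$ attachment vertices of one clique. Consider the sets $F\subseteq E(K_n)$ for which every component contains an attachment vertex and the components induce $\pi$. Let $w_{n,\pi}(p)$ be the sum of $(1-p)^{|F|}p^{\binom n2-|F|}$ over these sets.

Then $R(O^{(n)};p)$ is a polynomial in $p$ and the quantities $w_{n,\pi}(p)$, and this polynomial does not depend on $n$. It reduces to $R(O;p)$ if we set $w_{n,\pi}=1$ for the one-block partition and $w_{n,\pi}=0$ for all others.

For the one-block partition, $w_{n,\pi}(p)=R(K_n;p)$. This tends to $1$ uniformly on $|p|\le\rho$, by [6, Lemma 2.1]. In particular, there is a constant $K$ with $|R(K_i;p)|\le K$ on this disc for all $i$.

Suppose that $\pi$ has $j\ge2$ blocks. Group the sets $F$ by the vertex sets $X_1,\dots,X_j$ of their components. Each group contributes $p^{r}\prod_iR(K_{|X_i|};p)$, where $r$ is the number of edges between different parts.

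If a largest part has $n-s$ vertices, then $s\ge1$ and $r\ge s(n-s)\ge sn/j$. For a given $s$ there are at most $j(nj)^s$ groups. Hence
$$|w_{n,\pi}(p)|\le jK^j\sum_{s\ge1}\bigl(nj\rho^{n/j}\bigr)^s\longrightarrow0,$$
as required. ∎

## 5. Roots of polynomial size

We first show that a large derivative of an effective weight forces a large root. We then obtain large derivatives by iterating a map at a repelling fixed point.

**Lemma 6.** Let $H$ be a connected loopless two-terminal graph with all weights in $[0,1)$. Then $A_H(0)\ne0$, $A_H(-1)\ne0$ and $0\le Y_H<1$.

*Proof.* We claim that every loopless $n$-vertex graph $G$ with such weights satisfies $(-1)^{n-1}C_G\ge0$, with strict inequality if $G$ is connected. We induct on the number of edges, the edgeless case being clear. Two parallel edges can be merged by multiplying their weights. If there are no parallel edges, then $G/e$ is loopless for any edge $e$, and the claim follows from
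$$C_G=C_{G-e}+(y_e-1)C_{G/e}.$$

Now let $H$ have $n$ vertices. We have
$$A_H(0)=\sum_{X:\ a\in X,\ b\notin X}C_{H[X]}\,C_{H-X}.$$
Every nonzero term has sign $(-1)^n$. Some term is nonzero, as we see by deleting an edge of the $a$–$b$ path in a spanning tree. So $(-1)^nA_H(0)>0$.

Next, $(-1)^nB_H(0)=(-1)^nC_{H/ab}\ge0$, since a loop only multiplies $C$ by its weight. Also $(-1)^n\bigl(B_H(0)-A_H(0)\bigr)=(-1)^nC_H<0$. Hence $0\le Y_H<1$.

Applying this to $\widehat H$ and using Lemma 4 gives $A_H(-1)\ne0$. ∎

**Lemma 7.** There is an absolute constant $c_0>0$ with the following property. Let $H$ be a connected loopless two-terminal graph with all weights equal to $y$, and suppose $Y_H'(0)\neq0$. Then the parallel composition of three copies of $H$ has a reliability root of modulus at least $c_0|Y_H'(0)|$.

*Proof.* By Montel's theorem, the meromorphic functions on the unit disc that omit the three cube roots of unity form a normal family. By Marty's criterion, there is a constant $K>0$ such that all of them satisfy
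$$\frac{|f'(0)|}{1+|f(0)|^2}\le K.$$
See [9] for both theorems.

Put $r=3K/|Y_H'(0)|$. Since $0\le Y_H(0)<1$, the function $f(z)=Y_H(rz)$ violates this bound. So $Y_H(y_0)^3=1$ for some $y_0$ with $|y_0|<r$, and necessarily $y_0\ne0$.

The parallel composition has $C=B_H(0)^3-A_H(0)^3=A_H(0)^3\,(Y_H^3-1)$, which vanishes at $y_0$. By (1), $1/y_0$ is a reliability root. Take $c_0=1/(3K)$. ∎

**Proposition 8.** Fix rationals $x_0,\alpha\in(0,1)$. There are constants $c_1,c_2>0$ for which the following holds. Let $W$ be a connected simple graph with terminals $a,b$, such that:

- every edge has weight $0$, $\alpha$ or a common variable $x$;
- no edge of weight $0$ joins $a$ and $b$;
- $W+ab$ has treewidth at most $3$;
- $\Lambda=\left|\frac{dY_W}{dx}(x_0)\right|>0$.

Then some connected simple graph $G$ of treewidth at most $3$ has a reliability root of modulus at least $c_1\Lambda$. Moreover $|V(G)|\le c_2|E(W)|$, and the maximum degree of $G$ is at most $c_2$ times that of $W$.

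*Proof.* For $1\le i<j$, let $T(i,j)$ be the parallel composition of paths of lengths $i+1,\dots,j$. It is simple and series-parallel, and its terminals are nonadjacent. By (4),
$$Y_{T(i,j)}(y)=\prod_{\ell=i}^{j-1}\frac{\ell+y}{\ell+1},\qquad Y_{T(i,j)}(0)=\frac ij,\qquad Y_{T(i,j)}'(0)=\frac ij\sum_{\ell=i}^{j-1}\frac1\ell.$$

Write $x_0=i/j$, and put $T_1=T(i,j)$ and $T_2=T(2i,2j)$. Both have effective weight $x_0$ at $y=0$. Their derivatives there differ by some $\delta>0$, because $\frac1{2\ell}+\frac1{2\ell+1}<\frac1\ell$. Also fix $T_0=T(i',j')$ with $i'/j'=\alpha$.

For $s=1,2$, build $H_s$ from $W$ as follows. Keep the edges of weight $0$, replace each edge of weight $\alpha$ by $T_0$, and replace each edge of weight $x$ by $T_s$. Then give every edge of $H_s$ the weight $y$.

By Lemma 6, $Y_W$ is holomorphic in its edge weights near any point where they all lie in $[0,1)$. Substitution and the chain rule give
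$$|Y_{H_1}'(0)-Y_{H_2}'(0)|=\delta\Lambda,$$
since the edges of weights $0$ and $\alpha$ contribute equally to both derivatives. So $|Y_{H_s}'(0)|\ge\delta\Lambda/2$ for some $s$. Let $G$ be the parallel composition of three copies of this $H_s$, and apply Lemma 7.

The graph $G$ is simple because $H_s$ is simple with nonadjacent terminals. The size and degree bounds hold because $T_0,T_1,T_2$ are fixed.

Finally, $G$ is a subgraph of a graph obtained by gluing, along edges, copies of $W+ab$ and of $T_0,T_s$ with their terminals joined. Each piece has treewidth at most $3$, and gluing along edges preserves this bound. ∎

**Proof of Theorem 2(a).** By (3), two edges of weight $x$ in series have effective weight
$$\varphi(x)=\frac{2-x^2}{3-2x}$$
at $q=-1$. Take $x_0=17/19$. Then $\varphi(x_0)=433/437$, and
$$\varphi(x_0)^{12}>0.895>x_0.$$
So $\alpha=x_0/\varphi(x_0)^{12}$ is a rational number in $(0,1)$. The map $f(x)=\alpha\varphi(x)^{12}$ sends $(0,1)$ into itself and fixes $x_0$. Its derivative there is
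$$\lambda=\frac{24\,x_0(1-x_0)(2-x_0)}{(2-x_0^2)(3-2x_0)}=\frac{17136}{9959}>1.7>24^{1/6}.$$

Let $D_0$ be a single edge of weight $x$. Let $D_{j+1}$ be the parallel composition of one edge of weight $\alpha$ and twelve branches, each consisting of two copies of $D_j$ in series. Then $D_j$ is simple and series-parallel, with $O(24^j)$ edges.

For $x\in(0,1)$, Lemma 6 allows us to apply the substitution rule at $q=-1$. It shows that the effective weight of $D_j$ at $q=-1$ is the iterate $f^{\circ j}(x)$. By Lemma 4, the cone $W_j=\widehat{D_j}$ satisfies
$$Y_{W_j}=\tfrac12f^{\circ j}(x),\qquad \frac{dY_{W_j}}{dx}(x_0)=\tfrac12\lambda^j.$$

Proposition 8 applies to $W_j$. It gives a connected simple graph of treewidth at most $3$, with at most $c_3\,24^j$ vertices and a root of modulus at least $\frac12c_1\,24^{j/6}$. Here $c_3$ is a constant.

Given a large $n$, take the largest $j$ with $c_3\,24^j\le n$, and attach a pendant path to reach exactly $n$ vertices. This multiplies $R$ by a power of $1-p$, so the root is kept. The finitely many small $n$ are covered by the root $p=1$ of a path, after decreasing $c$. ∎

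**Proof of Theorem 2(b).** To keep the degrees bounded, we iterate a graph whose terminals have degree one.

Take the cone over $\Theta_{L,N}$, giving the edges of $\Theta_{L,N}$ the weight $x$. Join its two terminals by an edge of weight $\alpha$. Then attach a pendant edge of weight $0$ at each terminal, and make the two new leaves the terminals. Call the result $W$, and write $h(x)=Y_W$.

Put
$$t=\frac{1-x}{2-x},\qquad\psi(x)=\frac{1-2t^L}{1-t^L}.$$
By (5), Lemma 4 and the composition rules,
$$\frac1{1-h(x)}=2+\frac1{1-u(x)},\qquad\text{where }\ u(x)=\frac\alpha2\,\psi(x)^N.$$

Take $x_0=7/10$, so that $t$ takes the value $t_0=3/13$. For large $L$, let $N$ be the largest integer with $\psi(x_0)^N>1/2$. Put $\alpha=1/(2\psi(x_0)^N)$, a rational number in $(0,1)$. Then $u(x_0)=1/4$ and $h(x_0)=x_0$. Differentiating gives
$$h'(x_0)=\frac N{25}\cdot\frac{\psi'(x_0)}{\psi(x_0)}.$$
As $L\to\infty$,
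$$Nt_0^L\to\log2,\qquad \frac{\psi'(x_0)}{\psi(x_0)}\sim\frac{L\,t_0^L}{(1-x_0)(2-x_0)}.$$
So $h'(x_0)\to\infty$. Fix $L$ such that $\lambda=h'(x_0)>1$, and put $m=|E(W)|$.

Let $W_1=W$, and obtain $W_{j+1}$ from $W$ by replacing each edge of weight $x$ with a copy of $W_j$. Because the terminals have degree one, every $W_j$ has the same maximum degree as $W$. Also $W_j$ is simple and has at most $m^j$ edges. It has treewidth at most $3$ after its terminals are joined, since this holds for $W$ and is preserved by gluing along edges.

By substitution, $Y_{W_j}=h^{\circ j}(x)$, which has derivative $\lambda^j$ at $x_0$. Proposition 8 gives graphs of bounded degree with $O(m^j)$ vertices and roots of modulus $\Omega(\lambda^j)$. Attaching a pendant path as before proves the statement, with $\gamma=\log\lambda/\log m$. ∎

## 6. Hardness of approximation

We use the following consequence of Theorems 1.1 and 1.5 of Bencs, Piombi and Regts [2]. With all weights equal to $y=1/p$, their split reliability polynomial is $p^{|E(H)|}A_H(0)$, and their virtual edge interaction is $Y_H$.

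**Criterion [2].** Let $p$ be a non-real algebraic number. Suppose that some two-terminal graph $H$, with all weights $1/p$, satisfies
$$A_H(0)\ne0,\qquad Y_H\notin\mathbb R,\qquad |Y_H|>1. \tag{9}$$
Then both approximation problems in Theorem 3 are #P-hard.

The remaining nonvanishing hypotheses in [2] amount to $Y_H\notin\{0,1\}$, which follows from (9).

**Proof of Theorem 3.** Let $y=1/p$. If $|y|>1$, a single edge satisfies (9). So assume $|y|\le1$.

The number $t=(1-y)/(2-y)$ is non-real. It has positive real part, because $1/t=1+1/(1-y)$ does. Hence $\theta=|\arg t|$ lies in $(0,\pi/2)$.

Let $L$ be the least integer with $L\theta\ge\pi/2$. Then $L\theta<\pi$, so $\tau=t^L$ is non-real and $\operatorname{Re}\tau\le0$. The number
$$\psi=\frac{1-2\tau}{1-\tau}$$
is therefore non-real. It has modulus greater than $1$, since
$$|1-2\tau|^2-|1-\tau|^2=3|\tau|^2-2\operatorname{Re}\tau>0.$$

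Two consecutive powers of $\psi$ cannot both be real. So we can choose $N\ge2$ with $\psi^N\notin\mathbb R$ and $|\psi|^N>2$.

Give the edges of $\Theta_{L,N}$ the weight $y$. By (5) and Lemma 4, its cone has $A(0)\ne0$ and effective weight $\psi^N/2$. Thus the cone satisfies the three conditions in (9), although its spokes have weight $0$ instead of $y$.

Replace each spoke by $M$ parallel paths of length two, with all edges of weight $y$. By (4), this replacement has $A(0)=(2(y-1))^M\ne0$ and effective weight $((1+y)/2)^M$. The effective weight tends to $0$ as $M\to\infty$, since $|1+y|<2$.

The conditions in (9) are open conditions on the spoke weights. By substitution, they hold for the resulting graph when $M$ is large. ∎

## 7. Remaining questions

Royle and Sokal [8] also asked for the closure of the reliability roots of *planar* graphs. The graphs in Section 3 become planar after deleting one vertex, but our results do not decide whether planar reliability roots are bounded.

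The exact growth rate of the largest root of an $n$-vertex graph also remains open. By Theorem 2 and [4], it lies between $cn^{1/6}$ and $n-1$.
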